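\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ol}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title[Variational $p$-means by the divergence theorem]
{A short proof of the asymptotic mean value property for variational $p$-means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishiwata, Magnanini and Wadade characterized the viscosity solutions of the
normalized $p$-Laplace equation, $1\le p\le\infty$, through their best constant
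approximations in $L^p$ on small balls. We give a short, self-contained proof of
their theorem. The main step is to apply the divergence theorem before passing to
the limit. After that, all integrands are bounded, and one computation covers
every finite $p$, including the median $p=1$. The parabolic version follows from
the same computation by slicing the heat ball.
\end{abstract}

\maketitle

\section{Introduction and main theorems}

A continuous function is harmonic exactly when its value at each point $x$ agrees
with its average on $B_\ve(x)$ up to an error $o(\ve^2)$. Manfredi, Parviainen and
Rossi \cite{MPR} found a similar \emph{asymptotic mean value property} (AMVP) for
the \emph{normalized $p$-Laplacian}, which away from critical points is given by
$$
\Delta^n_\infty u=\frac{\lan\na^2u\,\na u,\na u\ran}{|\na u|^2},\qquad
\Delta^n_p u=\Delta u+(p-2)\,\Delta^n_\infty u\quad (1\le p<\infty).
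$$
They combine the average of $u$ with its maximum and minimum, and treat
$1<p\le\infty$. Means adapted to $p=1$ were studied in \cite{HR} and \cite{KMP}.

Ishiwata, Magnanini and Wadade \cite{IMW} covered all exponents with one
definition. For continuous $u$, the \emph{$p$-mean} $\mu_p(\ve,u)(x)$ is the
minimum point of
$$
\RR\ni\la\mapsto\|u-\la\|_{L^p(B_\ve(x))}.
$$
For $p=1,2,\infty$ one recovers the median, the average and the midpoint of the
range. Our purpose is to give a simpler proof of their main result. (The viscosity
notions are recalled in Section \ref{sec:elliptic}.)

\begin{thm}[\cite{IMW}]\label{th:elliptic}
Let $\Omega\subseteq\RR^N$ be open, $u\in C(\Omega)$ and $1\le p\le\infty$. Each
of the following conditions implies the other:
\begin{enumerate}[(i)]
\item $u$ solves $\Delta_p^nu=0$ in $\Omega$ in the viscosity sense;
\item at each $x\in\Omega$, the relation $u(x)=\mu_p(\ve,u)(x)+o(\ve^2)$,
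$\ve\to0$, holds in the viscosity sense.
\end{enumerate}
\end{thm}

The substance of the theorem is the second order expansion of $\mu_p(\ve,\phi)(x)$
for a $C^2$ function $\phi$ with $\na\phi(x)\ne0$. For finite $p$, set
$$
h(s)=p\,|s|^{p-1}\sgn s\quad(s\ne0),\qquad h(0)=0 .
$$
After rescaling to the unit ball $B$, one has to find the term of order $\ve$ in
\begin{equation}\label{eq:integral}
\int_B h(v_\ve)\,dz,\qquad v_\ve(z)=z_1+\ve\,w_\ve(z),
\end{equation}
where $w_\ve$ tends to a quadratic polynomial.

In \cite{IMW} this is done by differentiating $h$, after continuity and
monotonicity of the $p$-mean have been proved and the problem has been reduced to
quadratic $\phi$. For $1<p<2$ the derivative $h'$ is unbounded, and a generalized
dominated convergence theorem is invoked. For $p=1$ it is a Dirac mass, and a
separate proof is given, in which a level set is parametrized by the implicit
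function theorem. Later work also expands $h$. This is so for the extensions to
Carnot groups \cite{AKPW} and to the Heisenberg group \cite{DMRS}; the latter
paper indicates another treatment of $1<p<2$. The closely related mean value
formula for the variational $p$-Laplacian is due to Bucur and Squassina \cite{BS}
for $p\ge2$ and to del Teso and Lindgren \cite{dTL} for $1<p<\infty$. For $p<2$,
the proof in \cite{dTL} cuts out a neighborhood of $\{z_1=0\}$ and estimates
singular integrals there. Expansions of order-$p$ means in dimensions up to three
are also derived in \cite{WW}.

Here we integrate $h$ instead. Since $\pa_1v_\ve=1+\ve\,\pa_1w_\ve$, we have
\begin{equation}\label{eq:idea}
h(v_\ve)=\pa_1|v_\ve|^p-\ve\,h(v_\ve)\,\pa_1w_\ve .
\end{equation}
The last term already carries the factor $\ve$. The other one integrates to a
boundary term containing only $|v_\ve|^p$, and $s\mapsto|s|^p$ is locally
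Lipschitz for every $p\ge1$. Thus the cases $p=1$, $1<p<2$ and $2\le p<\infty$
become one, with no singular integral and no parametrization of level sets. The
argument applies directly to $C^2$ functions, and uses neither continuity nor
monotonicity of the $p$-mean.

This use of \eqref{eq:idea} is the contribution of the present note; we know of no
earlier occurrence in this context. The rest is borrowed or standard. The
rescaling, and the evaluation of spherical moments by the divergence theorem,
follow \cite{IMW}. Locating a minimum point by the sign of a derivative at fixed
trial values is the usual consistency argument for $M$-estimators \cite{Hu}. The
case $p=\infty$ is well known, and the passage from the expansion to the viscosity
statement is that of \cite{MPR,IMW}.

\medskip

The same computation gives the parabolic theorem of \cite{IMW}. Put
\begin{equation}\label{eq:E}
\begin{gathered}
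R(\si)=\sqrt{-2N\si\log(4\pi\si)},\\
E=\{(z,\si)\in\RR^{N+1}:\ 0<\si<1/(4\pi),\ |z|<R(\si)\}.
\end{gathered}
\end{equation}
The \emph{heat ball} is $E_\ve(x,t)=\{(x+\ve z,t-\ve^2\si):(z,\si)\in E\}$. Let
$\pi_p(\ve,u)(x,t)$ be the constant closest to $u$ in $L^p(E_\ve(x,t))$ for the
measure $|x-y|^2(t-s)^{-2}\,dy\,ds$. We write $k_p=N/(N+p-2)$ for $p<\infty$ and
$k_\infty=N$. Since $k_p$ is undefined for $N=p=1$, all parabolic statements
presuppose $N+p>2$.

\begin{thm}[\cite{IMW}]\label{th:parabolic}
Let $\Omega_T=\Omega\times(0,T)$, $u\in C(\Omega_T)$ and $1\le p\le\infty$. Each
of the following conditions implies the other:
\begin{enumerate}[(i)]
\item $u$ solves $u_t=k_p\,\Delta_p^nu$ in $\Omega_T$ in the viscosity sense;
\item at each $(x,t)\in\Omega_T$, the relation
$u(x,t)=\pi_p(\ve,u)(x,t)+o(\ve^2)$, $\ve\to0$, holds in the viscosity sense.
\end{enumerate}
\end{thm}

Approximation schemes built on $p$-means are studied in \cite{CIMW,DMRS,MS}.
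Arroyo, Calder and Parviainen \cite{ACP} have recently shown that condition (ii)
of Theorem \ref{th:elliptic} may fail in the pointwise sense for a solution, when
$N\ge3$ and $p>2$ is close to $2$.

\medskip

Section \ref{sec:means} contains the one lemma on $p$-means that we need, and
Section \ref{sec:elliptic} completes the proof of Theorem \ref{th:elliptic}.
Sections \ref{sec:parabolic} and \ref{sec:integral} concern only Theorem
\ref{th:parabolic}.

\section{Basic properties of $p$-means}\label{sec:means}

Let $X$ be a compact connected subset of a Euclidean space, and let $\nu$ be a
finite Borel measure on $X$ that is positive on nonempty relatively open sets.

\begin{lem}\label{lem:mean}
For $u\in C(X)$ and $1\le p\le\infty$, the function
$\la\mapsto\|u-\la\|_{L^p(X,\nu)}$ has exactly one minimum point
$\mu=\mu_p^X(u)$. If $p=\infty$, then $\mu=\frac12(\max_Xu+\min_Xu)$. If
$p<\infty$, then
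\begin{equation}\label{eq:sign}
(\mu-\la)\int_Xh(u-\la)\,d\nu\ge0\quad\text{for every }\la\in\RR.
\end{equation}
\end{lem}

\begin{proof}
For $p=\infty$ the norm equals $\max(\max_Xu-\la,\la-\min_Xu)$, and the claim
follows.

Let $p<\infty$. The norm is continuous and coercive in $\la$, so minimum points
exist, and they lie in the interval $u(X)$. If $\mu_1\ne\mu_2$ were two of them,
with midpoint $c$, the inequality $2|u-c|^p\le|u-\mu_1|^p+|u-\mu_2|^p$ would be
strict near a point where $u=c$. Its integral would contradict minimality.
Finally, convexity gives
$$
(\mu-\la)\,h(u-\la)\ge|u-\la|^p-|u-\mu|^p,
$$
and the right-hand side has nonnegative integral.
\end{proof}

By uniqueness, $\mu_p^X(\alpha u+\beta)=\alpha\,\mu_p^X(u)+\beta$ for $\alpha>0$
and $\beta\in\RR$.

\section{The (AMVP) in the elliptic case}\label{sec:elliptic}

We first compute \eqref{eq:integral}. For $p<\infty$ and a symmetric $N\times N$
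matrix $A$, we write
$$
I=\int_B|z_1|^p\,dz>0,\qquad L(A)=\tr A+(p-2)A_{11}.
$$

\begin{lem}\label{lem:key}
Let $1\le p<\infty$ and $\la\in\RR$. Suppose that $w_\ve$ converges in
$C^1(\ol B)$ to $w(z)=\frac12\lan Az,z\ran-\la$ as $\ve\to0$. Then
$$
\lim_{\ve\to0}\frac1\ve\int_Bh(z_1+\ve w_\ve)\,dz
=pI\left\{\tfrac12L(A)-(N+p)\la\right\}.
$$
\end{lem}

\begin{proof}
Set $v_\ve=z_1+\ve w_\ve$. For small $\ve$ we have $\pa_1v_\ve>0$, so $v_\ve\ne0$
almost everywhere, and \eqref{eq:idea} holds wherever $v_\ve\ne0$. Integrate it
over $B$ and apply the divergence theorem to the Lipschitz field $|v_\ve|^pe_1$.
Since $\int_{\pa B}|z_1|^pz_1\,dS=0$, we get
$$
\frac1\ve\int_Bh(v_\ve)\,dz
=\int_{\pa B}\frac{|z_1+\ve w_\ve|^p-|z_1|^p}{\ve}\,z_1\,dS
-\int_Bh(v_\ve)\,\pa_1w_\ve\,dz .
$$
Both integrands on the right are bounded uniformly in $\ve$, and they converge
wherever $z_1\ne0$. By bounded convergence and $h(s)s=p|s|^p$, the limit is
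\begin{equation}\label{eq:limit}
p\int_{\pa B}|z_1|^p\,w\,dS-\int_Bh(z_1)\,(Az)_1\,dz .
\end{equation}

For any matrix $M$ we have $\int_Bh(z_1)(Mz)_1\,dz=pM_{11}I$, because
$h(z_1)z_j$ is odd in $z_j$ for $j\ne1$. On $\pa B$ we can write
$w=\lan Mz,z\ran$ with $M=\frac12A-\la\,\mathrm{Id}$, and so
$$
\int_{\pa B}|z_1|^p\,w\,dS=\int_B\dv\bigl(|z_1|^pMz\bigr)\,dz
=(\tr M+pM_{11})\,I .
$$
Hence \eqref{eq:limit} equals
$pI\,(\tr M+pM_{11}-A_{11})=pI\{\frac12L(A)-(N+p)\la\}$.
\end{proof}

\begin{thm}[Expansion of $\mu_p$]\label{th:expansion}
Let $1\le p\le\infty$, and let $\phi$ be $C^2$ near $x$ with $\na\phi(x)\ne0$.
Then
$$
\lim_{\ve\to0}\frac{\mu_p(\ve,\phi)(x)-\phi(x)}{\ve^2}=c_p\,\Delta_p^n\phi(x),
$$
where $c_p=\frac1{2(N+p)}$ for $p<\infty$ and $c_\infty=\frac12$.
\end{thm}

\begin{proof}
After an isometry of $\RR^N$ and a substitution $\phi\mapsto\alpha\phi+\beta$ with
$\alpha>0$, we may assume that $x=0$, $\phi(0)=0$ and $\na\phi(0)=e_1$. Put
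$A=\na^2\phi(0)$, so that $\Delta^n_p\phi(0)$ equals $L(A)$ for $p<\infty$ and
$A_{11}$ for $p=\infty$. Define $q_\ve$ and $\de_\ve$ by
$$
\phi(\ve z)=\ve\,\bigl(z_1+\ve q_\ve(z)\bigr),\qquad
\mu_p(\ve,\phi)(0)=\ve^2\de_\ve .
$$
Then $\ve\de_\ve$ is the $p$-mean of $z_1+\ve q_\ve$ on $\ol B$. Moreover,
$q_\ve\to\frac12\lan Az,z\ran$ in $C^1(\ol B)$, because $q_\ve(0)=0$ and
$\na q_\ve(z)=[\na\phi(\ve z)-\na\phi(0)]/\ve\to Az$ uniformly. We must show that
$\de_\ve$ tends to $\de_0=c_p\,\Delta_p^n\phi(0)$.

\medskip

{\bf Case $1\le p<\infty$.} Fix $\la\ne\de_0$. By \eqref{eq:sign}, with $\ve\la$
in place of $\la$,
$$
(\de_\ve-\la)\int_Bh\bigl(z_1+\ve(q_\ve-\la)\bigr)\,dz\ge0 .
$$
By Lemma \ref{lem:key}, for small $\ve$ the integral is nonzero and has the sign
of $\de_0-\la$. So eventually $\de_\ve\ge\la$ if $\la<\de_0$, and $\de_\ve\le\la$
if $\la>\de_0$. That is, $\de_\ve\to\de_0$.

\medskip

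{\bf Case $p=\infty$.} Let $z^\ve$ maximize $z_1+\ve q_\ve$ on $\ol B$. Then
$z^\ve\to e_1$, the only maximum point of $z_1$, and
$$
1+\ve q_\ve(e_1)\le\max_{\ol B}\,(z_1+\ve q_\ve)\le1+\ve q_\ve(z^\ve).
$$
Thus the maximum is $1+\ve A_{11}/2+o(\ve)$. Likewise the minimum is
$-1+\ve A_{11}/2+o(\ve)$. Their average is $\ve\de_\ve$, so
$\de_\ve\to A_{11}/2$.
\end{proof}

We use the viscosity notions of \cite{IMW}. Say that $\phi$ \emph{touches $u$
from below (above)} at $x$ if $\phi$ is $C^2$ near $x$, $\na\phi(x)\ne0$, and
$u-\phi$ has a strict minimum (maximum) at $x$, with value $0$. Condition (i) of
Theorem \ref{th:elliptic} means that, for all $x\in\Omega$,
\begin{equation}\label{eq:visc-pde}
\Delta_p^n\phi(x)\le0
\end{equation}
whenever $\phi$ touches $u$ from below at $x$, and that the reverse inequality
holds whenever $\phi$ touches from above. Condition (ii) is the same requirement
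with \eqref{eq:visc-pde} replaced by
\begin{equation}\label{eq:visc-amvp}
\mu_p(\ve,\phi)(x)-\phi(x)\le o(\ve^2)\quad\text{as }\ve\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:elliptic}]
Since $c_p>0$, Theorem \ref{th:expansion} shows that \eqref{eq:visc-pde} and
\eqref{eq:visc-amvp} are equivalent for each touching function. So are the two
reverse inequalities.
\end{proof}

\section{The (AMVP) in the parabolic case}\label{sec:parabolic}

We equip the set $E$ of \eqref{eq:E} with $d\nu=|z|^2\si^{-2}\,dz\,d\si$. This
measure is finite by Lemma \ref{lem:J}, so Lemma \ref{lem:mean} applies to
$X=\ol E$. The time slices of $E$ are balls, and we use Lemma \ref{lem:key} on
each of them. Set
$$
m=N+p,\qquad
\gamma_p=\frac1{4\pi}\Bigl(1-\frac2m\Bigr)^{1+m/2}\quad(p<\infty),\qquad
\gamma_\infty=\frac1{4\pi e}.
$$

\begin{lem}\label{lem:key-parabolic}
Let $1\le p<\infty$ and $a,\la\in\RR$. Suppose that $w_\ve\in C^1(\ol E)$, and
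that $w_\ve\to\frac12\lan Az,z\ran-a\si-\la$ and $\na_zw_\ve\to Az$ uniformly on
$\ol E$. Then
$$
\lim_{\ve\to0}\frac1\ve\int_Eh(z_1+\ve w_\ve)\,d\nu
=\kappa\,\bigl\{\gamma_p\,[k_pL(A)-a]-\la\bigr\},
$$
where $\kappa>0$ depends only on $N$ and $p$.
\end{lem}

\begin{proof}
For $0<r\le R=R(\si)$, let
$$
G_\ve(r,\si)=\frac1\ve\int_{|z|<r}h\bigl(z_1+\ve w_\ve(z,\si)\bigr)\,dz .
$$
Since $h$ is positively homogeneous of degree $p-1$, Lemma \ref{lem:key} applied
to $z\mapsto w_\ve(rz,\si)/r$ gives
$$
G_\ve(r,\si)\to pI\left\{\tfrac12L(A)\,r^m-m\,(\la+a\si)\,r^{m-2}\right\}.
$$
Writing $|z|^2=R^2-\int_{|z|}^R2r\,dr$, we obtain from Fubini's theorem
\begin{equation}\label{eq:slices}
\frac1\ve\int_Eh(z_1+\ve w_\ve)\,d\nu=\int_0^{\frac1{4\pi}}
\Bigl\{R^2G_\ve(R,\si)-\int_0^R2r\,G_\ve(r,\si)\,dr\Bigr\}\frac{d\si}{\si^2}.
\end{equation}

To dominate $G_\ve$, choose $K$ with $|w_\ve|\le K$ for small $\ve$, and put
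$\theta=\min(p-1,1)$. On bounded sets, $|h(s)-h(s')|\le C|s-s'|^\theta$ for
$s\ne s'$. Consider a chord $-b<z_1<b$ of the ball $\{|z|<r\}$, parallel to $e_1$.
As $h$ is odd and nondecreasing, the integral of $h(z_1+\ve w_\ve)$ along this
chord is at most
$$
\int_{-b}^bh(s+\ve K)\,ds=\int_0^{\ve K}[h(s+b)-h(s-b)]\,ds\le C\ve\,r^\theta
$$
in absolute value. Hence $|G_\ve(r,\si)|\le Cr^{N-1+\theta}$, with $C$ independent
of $\ve$, $r$ and $\si$. The outer integrand in \eqref{eq:slices} is therefore
bounded by $CR^{N+1+\theta}\si^{-2}$. This is integrable by Lemma \ref{lem:J},
because $N+1+\theta>2$. By dominated convergence, \eqref{eq:slices} tends to
$$
pI\int_0^{\frac1{4\pi}}
\Bigl\{\frac{m\,L(A)}{2(m+2)}\,R^{m+2}-(m-2)(\la+a\si)\,R^m\Bigr\}
\frac{d\si}{\si^2}.
$$
By \eqref{eq:ratios}, this is the asserted value, with
$\kappa=pI\,(m-2)\,J(m/2,2)$.
\end{proof}

\begin{thm}[Expansion of $\pi_p$]\label{th:expansion-parabolic}
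Let $1\le p\le\infty$, and let $\phi$ be $C^2$ near $(x,t)$ with spatial gradient
$\na\phi(x,t)\ne0$. Then
$$
\lim_{\ve\to0}\frac{\pi_p(\ve,\phi)(x,t)-\phi(x,t)}{\ve^2}
=\gamma_p\,\bigl[k_p\,\Delta_p^n\phi(x,t)-\phi_t(x,t)\bigr].
$$
\end{thm}

\begin{proof}
Call the quotient $\de_\ve$ and the right-hand side $\de_0$. As before, assume
$\phi(x,t)=0$ and $\na\phi(x,t)=e_1$. Put $A=\na^2\phi(x,t)$ and $a=\phi_t(x,t)$,
and write
$$
\phi(x+\ve z,t-\ve^2\si)=\ve\,\bigl(z_1+\ve q_\ve(z,\si)\bigr).
$$
This change of variables turns the measure on $E_\ve(x,t)$ into $\ve^N\nu$, so
$\ve\de_\ve$ is the $p$-mean of $z_1+\ve q_\ve$ on $(\ol E,\nu)$. By Taylor's
formula, $q_\ve\to q=\frac12\lan Az,z\ran-a\si$ and $\na_zq_\ve\to Az$ uniformly
on $\ol E$.

\medskip

{\bf Case $1\le p<\infty$.} For $\la\ne\de_0$ and small $\ve$, the integral
$\int_Eh(z_1+\ve(q_\ve-\la))\,d\nu$ has the sign of $\de_0-\la$, by Lemma
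\ref{lem:key-parabolic}. So \eqref{eq:sign} again gives $\de_\ve\to\de_0$.

\medskip

{\bf Case $p=\infty$.} The function $R^2$ has its only maximum at
$\si=\gamma_\infty$, with value $2N\gamma_\infty$. Hence $z_1$ attains its extreme
values $\pm\rho=\pm\sqrt{2N\gamma_\infty}$ on $\ol E$ only at
$(\pm\rho\,e_1,\gamma_\infty)$. At both points
$q=\gamma_\infty(NA_{11}-a)=\de_0$. As in the proof of Theorem
\ref{th:expansion}, the extreme values of $z_1+\ve q_\ve$ are
$\pm\rho+\ve\de_0+o(\ve)$, and so $\de_\ve\to\de_0$.
\end{proof}

The two conditions in Theorem \ref{th:parabolic} are defined as in Section
\ref{sec:elliptic}, with functions $\phi$ touching $u$ at points $(x,t)$ of
$\Omega_T$. Inequalities \eqref{eq:visc-pde} and \eqref{eq:visc-amvp} become
$$
k_p\,\Delta_p^n\phi(x,t)-\phi_t(x,t)\le0\quad\text{and}\quad
\pi_p(\ve,\phi)(x,t)-\phi(x,t)\le o(\ve^2).
$$

\begin{proof}[Proof of Theorem \ref{th:parabolic}]
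Since $\gamma_p>0$, these two inequalities are equivalent by Theorem
\ref{th:expansion-parabolic}, and so are their reverses.
\end{proof}

\section{An auxiliary integral}\label{sec:integral}

The following computation appears in \cite[Section 5]{IMW}. We repeat it to keep
Section \ref{sec:parabolic} self-contained.

\begin{lem}\label{lem:J}
For $\alpha>0$ and $\beta<\alpha+1$,
$$
J(\alpha,\beta):=\int_0^{\frac1{4\pi}}R(\si)^{2\alpha}\si^{-\beta}\,d\si
=\frac{(2N)^\alpha\,\Gamma(\alpha+1)}
{(4\pi)^{\alpha+1-\beta}\,(\alpha+1-\beta)^{\alpha+1}} .
$$
In particular, for $2<m=N+p<\infty$,
\begin{equation}\label{eq:ratios}
\frac{J(m/2+1,2)}{J(m/2,1)}=\frac{2N(m+2)}{m},\qquad
\frac{J(m/2,1)}{J(m/2,2)}=\gamma_p .
\end{equation}
\end{lem}

\begin{proof}
With $\tau=-\log(4\pi\si)$ we have $R^2=2N\si\tau$, and the integral becomes
$(2N)^\alpha(4\pi)^{\beta-\alpha-1}
\int_0^\infty\tau^\alpha e^{-(\alpha+1-\beta)\tau}\,d\tau$. This gives the
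formula, and \eqref{eq:ratios} follows by taking quotients.
\end{proof}

\end{document}
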